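# Unitary representations of the isometry group of an arbitrary ultrametric space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neretin classified the irreducible unitary representations of the isometry groups of ultrametric Urysohn spaces and proved that these groups are of type I. We do the same for every ultrametric space, without assuming homogeneity, completeness or separability. We also show that in an irreducible representation, the vectors fixed by the stabilizer of $n$ balls form a space of dimension at most $n!$, and that this bound is sharp. Finally, we settle both conjectures of Neretin's paper. The conjecture on open subgroups is true. The conjecture on isometry groups of Bruhat–Tits $\mathbb R$-trees is false: we find the missing representations and show that these groups are not of type I.

## 1. Introduction

Isometry groups carry the topology of pointwise convergence. Representations are unitary and strongly continuous. A group $G$ is *of type I* if $\pi(G)''$ is a type I von Neumann algebra for every representation $\pi$.

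### Known results

Neretin [N, Theorem 1.5] treated the ultrametric Urysohn spaces $\mathbb U_\Lambda$. He proved that $\operatorname{Isom}(\mathbb U_\Lambda)$ is of type I and that its irreducible representations are induced from stabilizers of finite configurations of balls. His proof uses a multiplication of double cosets, which depends on homogeneity and infinite branching.

The other results I know concern special classes of groups.

- Lieberman [L] treated infinite symmetric groups, and Tsankov [T] all Roelcke precompact closed subgroups of $S_\infty$.
- Olshanski [O1, O2] treated automorphism groups of regular simplicial trees. Nebbia [Ne] treated the stabilizer of the horocycles of a regular tree, which covers $\operatorname{Isom}(\mathbb Q_p)$.
- Barritault, Jahel and Joseph [BJJ1, BJJ2] treated countable metric Urysohn spaces and other "dissociated" permutation groups.
- Houdayer and Morando [HM] proved the type I conjecture for boundary 2-transitive groups of locally finite trees.

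None of these results covers a general ultrametric space, where finite and infinite branching can be mixed along a dense set of distances. The algebraic structure of isometry groups of Polish ultrametric spaces was itself determined only recently [CMM].

### New results

Let $X$ be a nonempty ultrametric space and $G=\operatorname{Isom}(X)$. A *radius* is an interval $I=[0,r]$ with $0<r<\infty$, or $I=[0,r)$ with $0<r\le\infty$. An *$I$-ball* is a set $\{y:d(x,y)\in I\}$. Balls are regarded as subsets of $X$. For a set $F$ of balls:

- $G_F$ is the group of isometries stabilizing each member of $F$;
- $G_{\{F\}}$ is the group of isometries permuting $F$;
- ${\uparrow}F$ is the set of balls that contain a member of $F$.

The groups $G_F$, with $F$ finite, are open and form a neighbourhood basis of $1$.

A *node* is a ball $V$ whose diameter $r$ is positive and attained. Its *children* are the $[0,r)$-balls in $V$, and $V$ is their *parent*. A *class at $V$* is the set of children of $V$ lying in one $G$-orbit. Distinct members of a class are *twins*.

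A *skeleton* is a set $S$ of balls, possibly empty, such that $S={\uparrow}S\subset{\uparrow}F$ for some finite $F$. Its *branches* are its nonempty maximal chains. Put
$$P_S=\prod_C\operatorname{Sym}(C\setminus S),$$
where $C$ runs over the classes at nodes belonging to $S$. An irreducible representation of $P_S$ is a tensor product $\lambda=\bigotimes\lambda_C$ with almost all factors trivial (see §2).

Call $(S,\lambda)$ *admissible* if every branch $\beta$ satisfies the following conditions.

- **(a)** If $\beta$ has a least element $V$, then $V$ is a node and $\lambda_C$ is nontrivial for some class $C$ at $V$.
- **(b)** If $\beta$ has no least element, then every member of $\beta$ contains a member of $\beta$ that has a twin.

Let $G_{S,\lambda}$ be the stabilizer of the pair $(S,\lambda)$. In §2 we show that $\operatorname{Aut}(S,\lambda)=G_{S,\lambda}/G_S$ is finite, and we extend $\lambda$ to a representation $\tilde\lambda$ of $G_{S,\lambda}$. For an irreducible representation $\tau$ of $\operatorname{Aut}(S,\lambda)$, put
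$$\pi(S,\lambda,\tau)=\operatorname{Ind}_{G_{S,\lambda}}^G(\tilde\lambda\otimes\tau).$$

**Theorem A.** *Let $X$ be any nonempty ultrametric space and $G=\operatorname{Isom}(X)$.*

1. *Choose one admissible pair $(S,\lambda)$ in each $G$-orbit. The representations $\pi(S,\lambda,\tau)$ are irreducible and pairwise inequivalent, and every irreducible representation of $G$ is equivalent to one of them. Each is induced from a representation with finite image of an open subgroup.*
2. *If $\pi$ is irreducible and $F$ consists of $n$ balls, the space of $G_F$-fixed vectors has dimension at most $n!$. For every $n$, equality holds for some $X$, $\pi$ and $F$.*
3. *$G$ is of type I. If $X$ is separable, every representation of $G$ on a separable Hilbert space is a direct integral of irreducible ones.*

Besides inhomogeneous spaces, the new cases include valued fields with finite residue field and dense value group, such as the completion of $\mathbb Q_p(p^{1/p^\infty})$.

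**Theorem B.** *Every open subgroup $K$ of $\operatorname{Isom}(X)$ is a subgroup of finite index in $G_{\{F\}}$ for some finite set $F$ of disjoint balls. If every class is infinite or a singleton, then $F$ can be chosen with $G_F\le K\le G_{\{F\}}$.*

All classes of $\mathbb U_\Lambda$ are infinite, so Theorem B proves [N, Conjecture 6.12].

Now let $\Sigma\subset\mathbb R$ be a countable dense subgroup. Let $T_\Sigma$ be the Bruhat–Tits $\mathbb R$-tree of the field of Puiseux-type series with exponents in $\Sigma$ over a countably infinite field [N, §9]. For $0<s\le1$, let $\mathcal E_s$ be the representation of $\operatorname{Isom}(T_\Sigma)$ defined by the positive definite kernel $s^{d(x,y)}$ [N, §2.3].

A *finite woolly subtree* is the convex hull of finitely many points, together with finitely many marked germs of segments that leave it at branch points of $T_\Sigma$. Conjecture 9.1 of [N] says that every irreducible representation is either some $\mathcal E_s$ or is induced from the stabilizer of a finite woolly subtree.

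Let $D$ be the discrete group of maps $t\mapsto\pm t+a$ of $\mathbb R$, with $a\in\Sigma$. A *$D$-system* $(Q,U)$ consists of a projection-valued measure $Q$ on $\mathbb R$ and a representation $U$ of $D$ on the same space, such that $U(\delta)Q(Y)U(\delta)^{-1}=Q(\delta Y)$.

**Theorem C.** *The irreducible representations of $\operatorname{Isom}(T_\Sigma)$ are the following, without repetitions.*

1. *The representations $\mathcal E_s\otimes\chi$, where $0<s\le 1$ and $\chi\in\operatorname{Hom}(\Sigma,\{\pm1\})$.*
2. *The representations induced from an irreducible representation of the finite quotient $\operatorname{Aut}(W)$ of the stabilizer of $W$. Here $W$ runs over orbit representatives of finite woolly subtrees.*
3. *The representations $\pi(\ell,Q,U)$, where $\ell\ge0$ and $(Q,U)$ is an irreducible $D$-system without atoms, taken up to equivalence.*

*The representation on $L^2(T_\Sigma,\mathrm{length})$ belongs to the third family, and it is not induced from any representation of the stabilizer of a finite woolly subtree. So Conjecture 9.1 of [N] is false. Moreover, $\operatorname{Isom}(T_\Sigma)$ is not of type I.*

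The remaining notation of Theorem C is defined in §6.

### Methods

For Theorem A we replace double cosets by a commuting family of projections, namely the projections onto the vectors fixed by rigid stabilizers of balls. Such projections occur in Olshanski's treatment of cuspidal representations [O1] and in the work of Dudko and Grigorchuk on weakly branch groups [DG]. We combine them with Mackey's little group method.

Deducing type I from a dimension bound through polynomial identities is Godement's method [G]; see also [HM]. Lemma 6 uses the weak limit argument of Olshanski and Neretin, and is a form of the dissociation of [BJJ1].

## 2. Skeletons and their little groups

In §§2–5 we allow the points of $X$ to be coloured, and $G$ is then the group of colour-preserving isometries. This changes nothing in the statements or proofs. It is needed in the proof of Theorem A(3).

We use the following elementary facts. Two balls are nested or disjoint. If $gB\cap g'B\ne\emptyset$ with $g,g'\in G$, then $gB=g'B$. Every proper subball of a node lies in a child, and the parent of a child is the smallest ball strictly containing it. Finally:

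> $(*)$ If $gx\ne x$, the closed ball of radius $d(x,gx)$ about $x$ is a node stabilized by $g$, and $g$ maps the child containing $x$ to a twin.

Let $R_B\le G$ be the group of elements that are the identity outside the ball $B$. If $gB=B$, then the map $g_B$ equal to $g$ on $B$ and to the identity elsewhere lies in $R_B$. Note that
$$B\notin{\uparrow}F\quad\Longrightarrow\quad R_B\le G_F. \tag{1}$$
If $A$ and $gA$ are twins, then the map equal to $g$ on $A$, to $g^{-1}$ on $gA$ and to the identity elsewhere lies in $G$. We call it a *swap*.

Let $S\subset{\uparrow}F$ be a skeleton, with $F$ finite. Each branch is upward closed. Say that a ball $A$ *lies below* a branch $\beta$ if it is contained in every member of $\beta$. In that case $\beta=\{B\in S:B\supset A\}$.

Some member of $F$ lies below each branch, so there are at most $|F|$ branches. The group $G_S$ is open because it contains $G_F$. It is the kernel of the action of $G_{\{S\}}$ on the branches. Hence $\operatorname{Aut}(S)=G_{\{S\}}/G_S$ is finite.

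Let $\partial S$ be the set of children of nodes in $S$ that are not themselves in $S$. Its members are pairwise disjoint, since a ball strictly containing one of them belongs to $S$. The action on $\partial S$ gives a continuous homomorphism $\kappa:G_S\to P_S$.

**Lemma 1.** *The kernel of $\kappa$ is the closed subgroup $N_S$ generated by the groups $R_B$ with $B\notin S$. There is a continuous homomorphic section $\iota:P_S\to G_S$. If $F'$ is a set of balls and $p\in P_S$ fixes every member of $\partial S\cap{\uparrow}F'$, then $\iota(p)\in G_{F'}$.*

*Proof.* A ball $B\notin S$ strictly contains no member of $S\cup\partial S$, so $R_B\le\ker\kappa$.

Conversely, let $g\in\ker\kappa$ and $x_1,\dots,x_m\in X$. For each $x_i$ moved by $g$, take the node $V_i$ given by $(*)$. Since $g$ moves a child of $V_i$, we have $V_i\notin S$. The product of the maps $g_V$, over the maximal balls $V$ among the $V_i$, lies in $N_S$ and agrees with $g$ at all the $x_i$. Hence $g\in N_S$.

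In each nonempty set $C\setminus S$ choose a ball $A_C$. For $A\in C\setminus S$ choose $t_A\in G$ with $t_AA_C=A$. Let $\iota(p)$ equal $t_{pA}t_A^{-1}$ on each $A\in\partial S$, and the identity elsewhere.

If $p$ is supported on one class, then $\iota(p)$ permutes the children of one node $V$ isometrically, so it lies in $G$. It stabilizes every ball that contains $V$, misses $V$, or lies in a child that is not moved. For general $p$, the map $\iota(p)$ agrees on each finite subset of $X$ with a finite product of such maps. The assertions about $\iota$ follow. ∎

**Representations of $P_S$.** We use Lieberman's theorem [L]. For any infinite set $\Omega$, every representation of $\operatorname{Sym}(\Omega)$ is a direct sum of irreducible ones. The irreducible ones are
$$\operatorname{Ind}_{\operatorname{Sym}(E)\times\operatorname{Sym}(\Omega\setminus E)}^{\operatorname{Sym}(\Omega)}(\mu\otimes1),\qquad E\text{ finite},\ \mu\text{ irreducible}. \tag{2}$$

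A nonzero representation of $P_S$ has a nonzero vector fixed by an open subgroup. It therefore has a nonzero subrepresentation that factors through a finite subproduct. Decomposing factor by factor, we see that every representation of $P_S$ is a direct sum of irreducible tensor products $\bigotimes\lambda_C$, each with almost all factors trivial.

We also need the following bound.

> $(**)$ In an irreducible representation of a finite or infinite symmetric group, the vectors fixed by the pointwise stabilizer of $e$ points form a space of dimension at most $e!$.

In the finite case, the branching rule shows that this dimension is zero or the number of standard tableaux of a skew shape with $e$ boxes. In case (2), with $|E|=j$, a fixed vector is supported on the $j$-subsets of the $e$ points. So the dimension is at most $\binom ej j!\le e!$.

**The little group.** The finite group $\operatorname{Aut}(S)$ permutes the sets $C\setminus S$. By Lemma 1, $G_{\{S\}}/N_S$ is the group of all pairs $(a,p)\in\operatorname{Aut}(S)\times\operatorname{Sym}(\partial S)$ such that $p(C\setminus S)=aC\setminus S$ for every $C$. Identify the sets $C\setminus S$ in each $\operatorname{Aut}(S)$-orbit with one fixed set. This gives
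$$G_{\{S\}}/N_S\cong P_S\rtimes\operatorname{Aut}(S),$$
where $\operatorname{Aut}(S)$ permutes the factors.

An irreducible $\lambda=\bigotimes\lambda_C$ extends to a representation $\tilde\lambda$ of $P_S\rtimes\operatorname{Aut}(S,\lambda)$ by permuting the tensor factors. By Clifford theory, the irreducible representations of $G_{\{S\}}/N_S$ are
$$\sigma(\lambda,\tau)=\operatorname{Ind}_{G_{S,\lambda}}^{G_{\{S\}}}(\tilde\lambda\otimes\tau). \tag{3}$$
They are parametrized by $\tau$ and a representative $\lambda$ of each $\operatorname{Aut}(S)$-orbit. The restriction of $\sigma(\lambda,\tau)$ to $P_S$ is a sum of conjugates of $\lambda$.

For each infinite $C\setminus S$, write $\lambda_C$ in the form (2), choosing the same data $(E_C,\mu_C)$ along each $\operatorname{Aut}(S,\lambda)$-orbit. Let $P'\le P_S$ be the open subgroup preserving all the sets $E_C$. Then $\tilde\lambda\otimes\tau$ is induced from a representation of $P'\rtimes\operatorname{Aut}(S,\lambda)$ with finite image. Induction in stages now gives the last sentence of Theorem A(1).

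## 3. The classification

Let $\pi$ be a representation of $G$ on $H$. Let $p_F$ and $e_B$ be the projections onto the vectors fixed by $G_F$ and $R_B$, and put $f_B=1-e_B$. These projections lie in $\pi(G)''$. As $F$ runs over finite sets, the $p_F$ increase to $1$.

The projections $e_B$ commute with one another. Indeed, nested balls give comparable projections, and disjoint balls give commuting groups. For a skeleton $S$ put
$$q_S=\bigwedge_{B\in S}f_B\ \wedge\bigwedge_{B\notin S}e_B\ \in\pi(G)''.$$
Distinct skeletons give orthogonal projections, and $\pi(g)q_S\pi(g)^{-1}=q_{gS}$.

**Lemma 2.** *If $\pi$ is irreducible, then $q_S\ne0$ for some skeleton $S$.*

*Proof.* Choose a finite $F$ with $p_F\ne0$. By (1), the projection $r=\bigwedge_{B\notin{\uparrow}F}e_B$ is nonzero.

For a radius $I$, let $z_{I,k}$ be the supremum of the products $f_{B_1}\cdots f_{B_k}$ over distinct $I$-balls $B_1,\dots,B_k$. Put $z_{I,0}=1$. Each $z_{I,k}$ commutes with $\pi(G)$, so it is $0$ or $1$. At most $|F|$ of the $I$-balls lie in ${\uparrow}F$, so $z_{I,k}r=0$ for $k>|F|$. Let $n_I\le|F|$ be the largest $k$ with $z_{I,k}=1$.

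Let $\mathcal A$ be the commutative unital $C^*$-algebra on $rH$ generated by the $f_Br$. A character $\omega$ of $\mathcal A$ is determined by the skeleton
$$S_\omega=\{B:\omega(f_Br)=1\}\subset{\uparrow}F .$$
The projection $z_{I,k}r$ is the supremum of finitely many products $f_{B_1}\cdots f_{B_k}r$. Applying $\omega$ shows that $S_\omega$ contains exactly $n_I$ of the $I$-balls.

Define the *type* of $I$ to be the number $n_I$ together with the relation "$A\cup A'$ lies in an $I$-ball" on $F$. There are finitely many types. Suppose that $I\subset J$ have the same type. Passing to the containing $J$-ball is then a bijection from the $I$-balls of ${\uparrow}F$ to the $J$-balls of ${\uparrow}F$. It maps the $I$-balls of $S_\omega$ into the $J$-balls of $S_\omega$, and it maps onto them because $n_I=n_J$.

Radii are totally ordered by inclusion. Hence $S_\omega$ is determined by its $I$-balls for one radius $I$ of each type. So $\mathcal A$ has finitely many characters and is finite-dimensional. The minimal projection of $\mathcal A$ belonging to a character $\omega$ lies under $q_{S_\omega}$. ∎

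**Lemma 3.** *Let $\pi=\operatorname{Ind}_{G_{\{S\}}}^G\sigma(\lambda,\tau)$, and let $\mathcal K\subset H$ be the fibre over $S$. Then $\mathcal K\subset q_SH$ if and only if $(S,\lambda)$ is admissible.*

*Proof.* For $B\notin S$, the group $R_B$ acts trivially on $\mathcal K$. So the inclusion holds if and only if $e_B\mathcal K=0$ for all $B\in S$. Admissibility is invariant under $\operatorname{Aut}(S)$, so it holds for all the constituents of $\sigma(\lambda,\tau)|_{P_S}$ or for none. We examine one branch $\beta$ at a time.

*Case 1: $\beta$ has a least element $V$.* Then $V$ is minimal in $S$, so $R_V\le G_S$. The group $\kappa(R_V)$ is the product of the $\operatorname{Sym}(C)$ over the classes at $V$. It is trivial if $V$ is not a node. Thus $e_V\mathcal K=0$ if and only if all constituents satisfy (a) at $\beta$. Also $e_B\le e_V$ for every $B\in\beta$.

*Case 2: $\beta$ has no least element and (b) holds.* Given $B\in\beta$, choose $B\supsetneq A_1\supsetneq A_2\supsetneq\cdots$ in $\beta$ such that each $A_i$ has a twin. Let $t_i\in R_B$ swap $A_i$ with a twin. Then $A_i\notin t_i\beta$, while $A_i\in t_j\beta$ for $j>i$. So the chains $t_i\beta$ are distinct.

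A skeleton has finitely many branches, so infinitely many of the $t_iS$ are distinct. For $\xi\in\mathcal K$, a subsequence of the vectors $\pi(t_i)\xi$ is therefore orthogonal and tends weakly to $0$. Since $e_B\xi=e_B\pi(t_i)\xi$, we get $e_B\xi=0$.

*Case 3: $\beta$ has no least element and (b) fails.* Choose $B\in\beta$ so small that:

- $B$ belongs to no other branch, so that all members of $S$ inside $B$ belong to $\beta$;
- no member of $\beta$ inside $B$ has a twin;
- $\lambda_C$ is trivial for all classes at nodes of $\beta$ inside $B$.

Suppose that $g\in R_B$ moves some $A\in S$. Applying $(*)$ to a point of $A$ gives a member of $\beta$ inside $B$ that has a twin, a contradiction. So $R_B\le G_S$. Moreover, $\kappa(R_B)$ involves only classes at nodes inside $B$. Hence $R_B$ acts trivially on the constituent $\lambda$, and $e_B\mathcal K\ne0$. ∎

**Proof of Theorem A(1).** Let $\pi$ be irreducible and choose $S$ with $q_S\ne0$. The sum of the $q_{S'}$ over $S'\in G\cdot S$ commutes with $\pi(G)$, so it equals $1$. Thus $\pi$ is induced from the representation $\sigma$ of $G_{\{S\}}$ on $q_SH$, and $\pi$ determines $(S,\sigma)$ up to conjugacy.

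The representation $\sigma$ is irreducible because $\pi$ is. It is trivial on $N_S$ by the definition of $q_S$. So it has the form (3), and $(S,\lambda)$ is admissible by Lemma 3.

Conversely, let $(S,\lambda)$ be admissible and $\pi=\pi(S,\lambda,\tau)$. The fibre over $gS$ lies in $q_{gS}H$, and these spaces are orthogonal for distinct skeletons. Hence $\mathcal K=q_SH$. An operator commuting with $\pi(G)$ therefore preserves $\mathcal K$. It is scalar on $\mathcal K$, hence on $H$. So $\pi$ is irreducible, and the preceding construction recovers its parameters. ∎

## 4. The bound $n!$ and the type I property

**Proof of Theorem A(2).** Let $(S,\lambda)$ be admissible, with branches $\beta_1,\dots,\beta_k$. The representation $\rho=\operatorname{Ind}_{G_S}^G\lambda$ is a direct sum of the representations $\pi(S,\lambda,\tau)$, and each of them occurs. It suffices to prove the bound for $\rho$.

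By Lemma 3, the fibre of $\rho$ over $gG_S$ lies in the range of $q_{gS}$. By (1), $p_F$ kills this fibre unless $gS\subset{\uparrow}F$. When $gS\subset{\uparrow}F$, the group $G_F$ preserves the fibre.

Fix such a coset and put $F'=g^{-1}F$. Let $m_i\ge1$ be the number of members of $F'$ below $\beta_i$. Put $m=\sum m_i$ and $n_C=|(C\setminus S)\cap{\uparrow}F'|$. By Lemma 1 and $(**)$, the space of $G_F$-fixed vectors in this fibre has dimension at most $\prod_C n_C!$.

Recall that the members of $\partial S$ are disjoint. If $\beta_i$ has a least element, the sum of the $n_C$ over the classes at that element is therefore at most $m_i$.

Next, suppose that a ball below $\beta_i$ is contained in some $A\in\partial S$. Every member of $\beta_i$ meets $A$ and is not contained in $A$, so it contains the parent of $A$. That parent is then the least element of $\beta_i$. Hence the sum of the $n_C$ over all the remaining classes is at most $n-m$. Consequently
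$$\prod_Cn_C!\ \le\ m_1!\cdots m_k!\,(n-m)!\ \le\ m_1\cdots m_k\,(n-k)!\,.$$

The right side counts the orderings $(A_1,\dots,A_n)$ of $F$ in which $A_i$ lies below $g\beta_i$ for all $i\le k$. An ordering is counted for at most one coset $gG_S$. Indeed, if $A_i$ lies below both $g\beta_i$ and $g'\beta_i$, then $gB$ meets $g'B$ for each $B\in\beta_i$, and so $gB=g'B$. Summing over cosets gives the bound $n!$.

For sharpness, take $X=\mathbb U_\Lambda$ with $\Lambda=\{r_1<\dots<r_n<r\}$, and points $x_1,\dots,x_n$ at mutual distance $r$. Write $B(x,t)$ for closed balls. The representation on $\ell^2$ of the orbit of the tuple $(B(x_i,r_i))_i$ is irreducible by [N, Proposition 6.10]. For $w\in S_n$, the $n!$ tuples $(B(x_{w(i)},r_i))_i$ lie in this orbit. They are all fixed by $G_F$, where $F=\{B(x_i,r_1):i\le n\}$. ∎

We use three standard facts.

- A representation of a countable group on a separable Hilbert space is a direct integral of irreducible representations.
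- A continuous representation of a dense subgroup extends to the whole group.
- The standard polynomial $s_{2N}=\sum_{w\in S_{2N}}\operatorname{sgn}(w)\,x_{w(1)}\cdots x_{w(2N)}$ vanishes identically on $M_N(\mathbb C)$ but not on $M_{N+1}(\mathbb C)$ [AL].

**Lemma 4.** *Let $\pi$ be any representation of $G$, let $|F|=n$, and put $N=n!$. Then $s_{2N}$ vanishes identically on $p_F\pi(G)''p_F$.*

*Proof.* The polynomial is multilinear and separately weakly continuous. So it suffices to show that
$$s_{2N}\bigl(p_F\pi(g_1)p_F,\dots,p_F\pi(g_{2N})p_F\bigr)\xi=0 \tag{4}$$
for given $g_1,\dots,g_{2N}\in G$ and $\xi\in p_FH$.

For any vector $\eta$, the vector $p_F\eta$ lies in the closed convex hull of countably many $G_F$-translates of $\eta$. By countably many enlargements we can therefore find a countable subgroup $\Gamma\le G$ containing the $g_i$, and a nonempty countable $\Gamma$-invariant set $Y\subset X$ meeting every member of $F$, with the following properties. Write $\Gamma_F=\Gamma\cap G_F$.

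1. If distinct points $x,y\in Y$ lie in one $G$-orbit, then $\Gamma$ contains a swap taking $x$ to $y$.
2. For each $\gamma\in\Gamma$, the vector $p_F\pi(\gamma)\xi$ lies in the closed convex hull of $\pi(\Gamma_F)\pi(\gamma)\xi$.

Colour the points of $Y$ by their $G$-orbits, and let $G'$ be the group of colour-preserving isometries of $Y$. We claim that the image of $\Gamma$ is dense in $G'$. Suppose that $g'\in G'$ fixes $x_1,\dots,x_{j-1}$ and moves $x_j$. For $i<j$ we have
$$d(x_i,x_j)=d(x_i,g'x_j)\ge d(x_j,g'x_j).$$
So a swap taking $g'x_j$ to $x_j$ fixes the earlier points. Induction on $j$ proves the claim. Note also that $\Gamma_F$ is the preimage of $G'_{F'}$, where $F'=\{A\cap Y:A\in F\}$.

Let $H_0$ be the closed span of $\pi(\Gamma)\xi$. By property 2, $p_F$ restricts on $H_0$ to the projection onto the $\Gamma_F$-fixed vectors. Decompose the representation of $\Gamma$ on $H_0$ as $\int^\oplus\pi_t$, with $\pi_t$ irreducible. Then $p_F|_{H_0}=\int^\oplus p_t$, where $p_t$ projects onto the $\Gamma_F$-fixed vectors of $\pi_t$.

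For almost every $t$, the component $\xi_t$ is cyclic and $\Gamma_F$-fixed. So $\pi_t$ has a total set of vectors fixed by preimages of open subgroups of $G'$. It therefore factors continuously through the image of $\Gamma$, and extends to an irreducible representation of $G'$. By Theorem A(2), $p_t$ has rank at most $N$. This gives (4). ∎

**Proof of Theorem A(3).** Let $M=\pi(G)''$. Suppose that $z\neq0$ is a central projection such that $zM$ has no type I summand. Choose a finite $F$ with $zp_F\ne0$. The corner $zp_FMp_F$ then contains matrix algebras of every size, contradicting Lemma 4. So $M$ is of type I.

Now suppose that $X$ and $H$ are separable. Choose a countable dense subgroup $\Gamma\le G$ and a decreasing neighbourhood basis $G_{F_j}$. Decompose $\pi|_\Gamma=\int^\oplus\pi_t$ into irreducibles. The fibres of $p_{F_j}$ are the projections onto the $(\Gamma\cap G_{F_j})$-fixed vectors, and they increase to $1$ almost everywhere. Hence almost every $\pi_t$ is continuous and extends to $G$. By dominated convergence, $\pi=\int^\oplus\pi_t$ on all of $G$. ∎

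## 5. Open subgroups

**Proof of Theorem B.** Put $S=\{B:R_B\not\le K\}$. By (1), this is a skeleton, and $N_S\le K\le G_{\{S\}}$.

Let $K_0=K\cap G_S$ and $\bar K=\kappa(K_0)$. By Lemma 1, $K_0=\kappa^{-1}(\bar K)$, and $\bar K=\iota^{-1}(K_0)$ is open in $P_S$. So $\bar K$ contains the pointwise stabilizer of a finite set $E'\subset\partial S$.

Let $E$ be the set of members of $\partial S$ that lie in an infinite class and have a finite $\bar K$-orbit. Then $E\subset E'$. The set $E$ is $K$-invariant, because $K_0$ is normal in $K$.

Let $C$ be an infinite class and $a\in(C\cap E')\setminus E$. Choose $h\in\bar K$ with $ha\notin E'$. Then choose $b\in C\setminus(S\cup E')$ with $hb\notin E'$. The transposition $(a\ b)=h^{-1}(ha\ hb)h$ lies in $\bar K$. It follows that $\bar K$ contains $\operatorname{Sym}(C\setminus(S\cup E))$.

Only finitely many classes meet $E'$. Hence $\bar K$ contains a subgroup of finite index in the pointwise stabilizer of $E$. It contains the whole stabilizer if all finite classes are singletons.

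The intersection of the members of a branch contains a ball, and is therefore itself a ball. Let $F_1$ be the finite set of these intersections. It is $K$-invariant, and $G_{F_1}=G_S$. Let $F$ be the set of minimal members of $F_1\cup E$. These balls are disjoint, $K\le G_{\{F\}}$, and $G_F=G_S\cap G_E$.

Thus $K\cap G_F$ has finite index in $G_F$, and it equals $G_F$ if all finite classes are singletons. Since $G_F$ has finite index in $G_{\{F\}}$, the theorem follows. ∎

## 6. The Bruhat–Tits $\mathbb R$-tree

In this section $T=T_\Sigma$ and $G=\operatorname{Isom}(T)$. Branch points of $T$ are called *vertices*. The model in [N, §9] gives the following properties.

- There are countably many vertices, each of countably infinite valence. All other points have valence $2$.
- A point is a vertex if and only if its distance to a given vertex lies in $\Sigma$.
- Every segment extends to a line.

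Let $\mathcal L$ be the countable set of convex hulls of nonempty finite sets of vertices. A back-and-forth argument on the vertices shows that every isometry between members of $\mathcal L$ extends to $T$. In particular, $G$ is transitive on the germs of segments at vertices.

For $A\in\mathcal L$, let $G_A$ be its pointwise stabilizer. A vertex is the median of three points in distinct directions from it, and small movements of these points do not change the median. So the groups $G_A$ are open, and they form a neighbourhood basis of $1$.

Every component of $T\setminus A$ is attached at a vertex of $A$. The group $G_A$ permutes the infinitely many components at each such vertex arbitrarily.

### 6.1. Woolly subtrees and fixed vectors

Let $\mathcal W$ be the set of finite woolly subtrees. Write $W_0$ for the underlying subtree of $W$. For $A\in\mathcal L$, write $W\subset A$ if $A$ contains $W_0$ and the marked germs.

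A *filter* is a nonempty upward closed subset of $\mathcal L$ that is closed under intersection. In particular, its members meet pairwise.

**Lemma 5.** *The map $W\mapsto\{A\in\mathcal L:W\subset A\}$ is a bijection from $\mathcal W$ onto the set of filters.*

*Proof.* A nonempty intersection of two members of $\mathcal L$ lies in $\mathcal L$, so the map takes values in filters. It is injective because $\Sigma$ is dense.

Given a filter $\mathfrak f$, let $W_0=\bigcap\mathfrak f$. By compactness this is a nonempty finite subtree. Mark the outward germs at vertices of $W_0$ that lie in every member of $\mathfrak f$. This defines $W$, which is contained in every member of $\mathfrak f$.

Suppose that $W\subset B\in\mathcal L$. We must show that $B\in\mathfrak f$. Take $A\in\mathfrak f$. It meets only finitely many components $h$ of $T\setminus B$. Each such $h$ is missed by some $A_h\in\mathfrak f$. Otherwise every member of $\mathfrak f$ would contain the germ by which $h$ leaves $B$, so this germ would be marked and would lie in $B$. Now $A\cap\bigcap_hA_h\subset B$, and so $B\in\mathfrak f$. ∎

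We regard $\mathcal W$ as a Borel subset of $\{0,1\}^{\mathcal L}$. Let $G_{\{W\}}$ be the stabilizer of $W$, and put
$$G_W=\bigcup_{A\supset W}G_A,\qquad \operatorname{Aut}(W)=G_{\{W\}}/G_W.$$
An isometry fixing a germ fixes an initial segment of it. So $G_W$ consists of the isometries that fix $W_0$ pointwise, fix the marked germs, and fix the germs at the extreme points of $W_0$ that are not vertices. Hence $\operatorname{Aut}(W)$ is finite.

Permuting components of $T\setminus A$ shows that
$$W\not\subset A\quad\Longrightarrow\quad G_A\cdot W\text{ is infinite}. \tag{5}$$

For a representation $\pi$ of $G$ on $H$, let $p_A$ be the projection onto the $G_A$-fixed vectors.

**Lemma 6.** *Let $A,B\in\mathcal L$. If $A\cap B\ne\emptyset$, then $p_Ap_B=p_{A\cap B}$. Otherwise $p_Ap_B=p_ap_B$, where $a$ is the vertex of $A$ nearest to $B$.*

*Proof.* Suppose that $C=A\cap B\neq\emptyset$. Let $h_1,\dots,h_m$ be the components of $T\setminus C$ that meet $B$. They miss $A$. Choose pairwise distinct components $h_{i,n}$, for $n\in\mathbb N$, which miss $A\cup B$ and are attached at the same vertex as $h_i$. Let $t_n\in G_A$ exchange $h_i$ with $h_{i,n}$ for all $i$ and be the identity elsewhere.

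Let $\xi\in p_BH$, and let $\zeta$ be a weak cluster point of the vectors $\pi(t_n)\xi$. An element of $G_C$ supported on finitely many components of $T\setminus C$ fixes $t_nB$ pointwise for large $n$, so it fixes $\zeta$. Such elements are dense in $G_C$. Hence $\zeta=p_C\zeta=p_C\xi$. Also $p_A\xi=p_A\pi(t_n)\xi$, so $p_A\xi=p_A\zeta=p_C\xi$. This proves the first assertion.

For the second, let $B'$ be the hull of $B\cup\{a\}$. Then $p_Ap_B=p_Ap_{B'}p_B=p_ap_B$. ∎

### 6.2. Representations with a vector fixed by a vertex stabilizer

Fix a vertex $o$. The operator $p_o\pi(g)p_o$ depends only on $a=d(o,go)$. Call it $\varphi(a)$. It is self-adjoint. For vertices $u,w$ with $o\in[u,w]$, Lemma 6 gives
$$p_up_w=p_up_{[u,o]}p_{[o,w]}p_w=p_up_op_w.$$
Hence $\varphi(a+b)=\varphi(a)\varphi(b)$ for all $a,b\in\Sigma_{\ge0}$.

Let $\pi$ be irreducible with $p_o\ne0$. The algebra $p_oB(H)p_o$ is then commutative, so $p_o$ has rank one. Thus $\varphi$ is a multiplicative function with values in $[-1,1]$, and it determines $\pi$.

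If $\varphi$ vanishes at one positive element of $\Sigma$, it vanishes at all of them. Then $\pi=\ell^2(G/G_o)$. This is the member of the second family for which $W$ is a vertex without marked germs.

Otherwise $-\log|\varphi|$ is additive and monotone. So $\varphi(a)=\chi(a)s^a$, with $0<s\le1$ and $\chi\in\operatorname{Hom}(\Sigma,\{\pm1\})$. The map $g\mapsto\chi(d(o,go))$ is a character of $G$, because
$$d(u,w)\equiv d(u,v)+d(v,w)\pmod{2\Sigma}$$
for all vertices $u,v,w$. We denote this character by $\chi$ too. Then $\pi=\mathcal E_s\otimes\chi$.

Conversely, let $\xi$ be the cyclic unit vector of $\mathcal E_s\otimes\chi$ attached to $o$. With $a=d(o,go)$ we have
$$\|p_o\pi(g)\xi\|^2=\langle\varphi(2a)\xi,\xi\rangle=s^{2a}=|\langle p_o\pi(g)\xi,\xi\rangle|^2.$$
So $p_oH=\mathbb C\xi$, and the representation is irreducible. Distinct parameters give distinct functions $\varphi$.

### 6.3. The spectral measure

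Now let $\pi$ be any representation with $p_o=0$. By Lemma 6, $p_Ap_B=p_{A\cap B}$ for all $A,B\in\mathcal L$, where $p_\emptyset=0$. Also $\sup_Ap_A=1$. These are countably many relations. By Lemma 5, the joint spectral measure $E$ of the $p_A$ is therefore concentrated on $\mathcal W$. It is $G$-covariant, takes values in $\pi(G)''$, and satisfies $p_A=E(\{W:W\subset A\})$.

For $g\in G$, the set $\{W:g\in G_W\}$ is the union of the sets $\{W:W\subset A\}$ over the $A$ fixed pointwise by $g$. Therefore
$$\pi(g)\text{ is the identity on the range of }E(\{W:g\in G_W\}). \tag{6}$$

Suppose that $\pi$ is irreducible. Then invariant Borel sets have measure $0$ or $1$, so invariant Borel functions are essentially constant.

**The atomic case.** Suppose that $E$ has an atom $W$. Then $E$ is concentrated on the countable orbit of $W$. So $\pi$ is induced from the representation of $G_{\{W\}}$ on $E(\{W\})H$. This representation is irreducible, and it factors through $\operatorname{Aut}(W)$ by (6).

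Conversely, induce an irreducible representation of $\operatorname{Aut}(W)$, where $W$ is not an unmarked vertex. By (5), $p_A$ is the projection onto the sum of the fibres over those $gW$ that are contained in $A$. So $p_o=0$, and $E(\{W\})$ is the projection onto the fibre over $W$. As in §3, the induced representation is irreducible and determines its parameters.

**The atomless case.** Suppose that $E$ has no atoms. Call a vertex *distinguished* for $W$ if it is a branch point of $W_0$, an extreme point of $W_0$, or the base of a marked germ.

On the invariant Borel set of those $W$ that have a distinguished vertex, consider the finite set of distances from distinguished vertices to extreme points of $W_0$. This is an invariant Borel function of $W$. Its fibres are countable, because every sphere in $T$ is countable. Since $E$ has no atoms, this invariant set is null.

The remaining $W$ are unmarked segments, possibly of length zero, whose ends are not vertices. Their length is essentially constant, say $\ell$. So $E$ is concentrated on the set $Z_\ell$ of such segments of length $\ell$.

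### 6.4. The third family

**Proposition 7.** *Fix $\ell\ge0$. Up to equivalence, the representations with $p_o=0$ whose measure $E$ is atomless and concentrated on $Z_\ell$ correspond bijectively to the atomless $D$-systems. The representation $\pi(\ell,Q,U)$ corresponding to $(Q,U)$ has commutant isomorphic to that of $(Q,U)$.*

*Proof.* Fix a line $L\subset T$, and identify it with $\mathbb R$ so that its vertices form $\Sigma$. Every $\delta\in D$ extends to some $\tilde\delta\in G$, by matching the components of $T\setminus L$.

Let $Z^0$ be the set of segments in $Z_\ell$ that lie in $L$. Taking midpoints identifies $Z^0$ with a $D$-invariant cocountable subset of $\mathbb R$. Countably many translates of $Z^0$ cover $Z_\ell$.

For $g\in G$, put $Y_g=Z^0\cap g^{-1}Z^0$. If $z\in Y_g$, then $g$ maps a neighbourhood of $z$ in $L$ into $L$, because the ends of $z$ have valence $2$. So if $Y_g\ne\emptyset$, then $g$ agrees on the interval $L\cap g^{-1}L$ with a unique $\delta_g\in D$. For an atomless $D$-system put
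$$\Phi(g)=U(\delta_g)Q(Y_g),$$
with $\Phi(g)=0$ when $Y_g=\emptyset$.

*From representations to systems.* Given $\pi$, put
$$\mathcal K=E(Z^0)H,\qquad Q=E|_{Z^0},\qquad U(\delta)=\pi(\tilde\delta)|_{\mathcal K}.$$
By (6), $U(\delta)$ does not depend on the extension $\tilde\delta$, so $(Q,U)$ is a $D$-system. For $z\in Y_g$ we have $\tilde\delta_g^{-1}g\in G_z$. So (6) also shows that the compression of $\pi(g)$ to $\mathcal K$ is $\Phi(g)$. Since $\mathcal K$ is cyclic, $(Q,U)$ determines $\pi$.

Restriction to $\mathcal K$ embeds $\pi(G)'$ into the commutant of $(Q,U)$. This embedding is onto. Indeed, a unitary $u$ commuting with $Q$ and $U$ commutes with every $\Phi(g)$. So $\pi(g)\xi\mapsto\pi(g)u\xi$, for $\xi\in\mathcal K$, defines a unitary in $\pi(G)'$.

*From systems to representations.* Let $(Q,U)$ be an atomless system on $\mathcal K$. For Borel $Y\subset Z^0$, covariance gives
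$$\Phi(g)^*=\Phi(g^{-1}),\qquad\Phi(g)Q(Y)\Phi(h)=\Phi(gh)\,Q(Z^0\cap h^{-1}Y). \tag{7}$$
Choose a Borel partition $Z_\ell=\bigsqcup_{i\ge0}g_iZ^i$ with $Z^i\subset Z^0$ and $g_0=1$. On $H=\bigoplus_iQ(Z^i)\mathcal K$ define operator matrices by
$$\pi(g)_{ji}=Q(Z^j)\,\Phi(g_j^{-1}gg_i)\,Q(Z^i).$$
By (7), we have $\pi(1)=1$, $\pi(g)_{ji}^*=\pi(g^{-1})_{ij}$ and $\sum_j\pi(g)_{kj}\pi(h)_{ji}=\pi(gh)_{ki}$. So $\pi$ is a homomorphism to the unitary group. Again by (7), the measure
$$E'(Z)=\bigoplus_iQ(Z^i\cap g_i^{-1}Z)$$
on $Z_\ell$ is covariant.

We claim that $p_A=E'(\{z:z\subset A\})$ for every $A\in\mathcal L$. If $A$ is a segment of $L$, the formula for $\Phi$ shows that $G_A$ fixes the range of the right side. The same follows for general $A$. Indeed, every $z\subset A$ lies in a segment between two vertices of $A$, and such a segment can be moved into $L$.

Conversely, a $G_A$-fixed vector $\xi$ gives a finite $G_A$-invariant measure $\|E'(\cdot)\xi\|^2$. Each component of $T\setminus A$ has an infinite $G_A$-orbit, and a segment meets at most two components. So the segments meeting a given component form a null set. There are countably many components, and the claim follows.

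The claim shows that $\pi$ is continuous, that $p_o=0$, and that $E=E'$. The system attached to $\pi$ is $(Q,U)$. ∎

**Proof of Theorem C.** Sections 6.2 and 6.3, together with Proposition 7, give the list of irreducible representations.

On $L^2(T,\mathrm{length})$, the projection $p_A$ is multiplication by the indicator of $A$. So this representation is continuous and equals $\pi(0,Q,U)$, where $(Q,U)$ is the natural system on $L^2(\mathbb R)$. The dense group $\Sigma$ acts ergodically on $\mathbb R$, so the system is irreducible. Hence so is the representation.

Suppose that $L^2(T)$ were induced from some representation of $G_{\{W\}}$. Let $q\ne0$ be the projection onto the fibre over $W$, and fix $w\in W_0$. By (5), $qp_A=0$ whenever $w\notin A$. But these $A$ cover $T\setminus\{w\}$, so the corresponding $p_A$ have supremum $1$. Thus $q=0$, a contradiction.

Finally, take the system on $L^2(\mathbb R)\otimes\ell^2(D)$ obtained by tensoring the natural system with the regular representation of $D$. It generates the crossed product $L^\infty(\mathbb R)\rtimes D$. This is a factor of type $\mathrm{II}_\infty$, since the action is essentially free, ergodic and preserves Lebesgue measure. By Proposition 7, the corresponding representation of $G$ generates a factor of type II. So $G$ is not of type I. ∎

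## References

[AL] A. S. Amitsur, J. Levitzki, *Minimal identities for algebras*, Proc. Amer. Math. Soc. 1 (1950), 449–463.

[BJJ1] R. Barritault, C. Jahel, M. Joseph, *Unitary representations of the isometry groups of Urysohn spaces*, arXiv:2410.01725.

[BJJ2] R. Barritault, C. Jahel, M. Joseph, *On dissociated infinite permutation groups*, arXiv:2504.14057.

[CMM] R. Camerlo, A. Marcone, L. Motto Ros, *Isometry groups of Polish ultrametric spaces*, arXiv:2508.08480.

[DG] A. Dudko, R. Grigorchuk, *On irreducibility and disjointness of Koopman and quasi-regular representations of weakly branch groups*, arXiv:1508.05452.

[G] R. Godement, *A theory of spherical functions. I*, Trans. Amer. Math. Soc. 73 (1952), 496–556.

[HM] C. Houdayer, B. Morando, *The type I conjecture for locally compact groups acting on trees*, arXiv:2611.34793.

[L] A. Lieberman, *The structure of certain unitary representations of infinite symmetric groups*, Trans. Amer. Math. Soc. 164 (1972), 189–198.

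[N] Yu. A. Neretin, *Groups of isometries of ultrametric Urysohn spaces and their unitary representations*, arXiv:2212.02607.

[Ne] C. Nebbia, *Classification of all irreducible unitary representations of the stabilizer of the horicycles of a tree*, Israel J. Math. 70 (1990), 343–351.

[O1] G. I. Olshanski, *Classification of irreducible representations of groups of automorphisms of Bruhat–Tits trees*, Funktsional. Anal. i Prilozhen. 11 (1977), no. 1, 32–42.

[O2] G. I. Olshanski, *New "large" groups of type I*, J. Soviet Math. 18 (1982), 22–39.

[T] T. Tsankov, *Unitary representations of oligomorphic groups*, Geom. Funct. Anal. 22 (2012), 528–555.
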